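\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Treg}{\mathbb{T}^{\mathrm{reg}}}
\newcommand{\Tind}{\mathbb{T}^{\mathrm{ind}}}
\DeclareMathOperator{\fl}{flat}
\DeclareMathOperator{\nf}{nf}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\shape}{shape}

\begin{document}

\title{Wilke's Theorem for Infinite Trees\\ Fails at Arity Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
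\maketitle

\begin{abstract}
By Wilke's theorem, a finite algebra that multiplies ultimately periodic words can be expanded to one that multiplies all infinite words. The expansion problem asks for an analogue on infinite trees, where regular trees take the place of ultimately periodic words. We give a negative answer: there is a finitary algebra of regular linear trees that embeds in no algebra of all linear trees. The obstruction is a single equation in two variables, and two variables are necessary. Indeed, every finitary algebra of regular trees is simulated by a finitary algebra of all trees that makes the same identifications between regular trees with at most one variable. Finally, we show that unique expansions always exist for an inductively defined class of trees that contains both the regular and the thin ones.
\end{abstract}

\section{Introduction}

\paragraph*{Background and motivation}
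An algebra for infinite words must assign a product to every infinite sequence of its elements. Wilke's theorem~\cite{Wilke,PerrinPin} says that, in a finite algebra, it is enough to specify the products of ultimately periodic sequences. On infinite trees, the counterpart of an ultimately periodic word is a \emph{regular} tree, one with finitely many distinct subtrees. The counterpart of a finite algebra is a \emph{finitary} one, which is finitely generated and has finitely many elements of each sort.

Blumensath~\cite{Blumensath} calls the task of extending a product from some trees to all trees the \emph{expansion problem}, and proposes it as a test for the combinatorial tools that the theory of infinite trees still lacks. He solves it in special cases, notably for algebras of regular trees whose product is definable in monadic second-order logic (MSO), and leaves the general case open. We consider the instance that corresponds directly to Wilke's theorem:
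\emph{Does every finitary algebra of regular trees expand to an algebra of all trees?}
Throughout, trees are linear: each variable occurs once.

Our last result builds on the theorem of Chernev, C\^irstea, Hansen and Kupke~\cite{CCHK} that thin trees, those with countably many infinite branches, are inductive. They arise from a well-founded nesting of two constructors, one of which glues a stream of one-hole contexts along a branch. The trees in our counterexample can be viewed as streams nested inside themselves. A well-founded nesting of pieces more general than streams yields positive results.

\paragraph*{Contributions}
We answer the question and determine the arity at which expansion breaks down.

1) We construct a finitary algebra of regular trees that has no expansion, and does not even embed in an algebra of all trees (Theorem~\ref{thm:counter}). It has three generators, and the failure is caused by one equation of arity two.

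2) For any finitary algebra of regular trees, we define a partial product on closed trees by a well-founded nesting of \emph{certified} pieces. We prove that this product is single-valued (Lemma~\ref{lem:unique}) and invariant under evaluating factors of arity at most one (Proposition~\ref{prop:invariance}).

3) We deduce that every finitary algebra of regular trees is simulated by a finitary algebra of all trees, exactly so in arities zero and one (Theorem~\ref{thm:arityone}). By the first result, this cannot be extended to arity two. It follows that Wilke's theorem does hold at the level of languages (Corollary~\ref{cor:languages}).

4) We add a constructor for regular trees to the inductive description of thin trees. Every finitary algebra of regular trees has a unique expansion, in all arities, to the resulting class (Theorem~\ref{thm:inductive}).

\paragraph*{Related Work}
The closest work is~\cite{Blumensath}, whose framework we adopt. Its positive result for regular trees assumes MSO-definability, whereas ours assume only finiteness. The same paper treats expansions to thin trees, an approach that goes back to~\cite{BIS}. Our admissible markings combine two tools studied in~\cite{Blumensath}: well-founded evaluations, and the consistent markings of Bilkowski and Skrzypczak~\cite{BS}. What we add is the notion of a certified piece. It lets us apply Rabin's theorem to a product that need not be definable.

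Boja\'nczyk and Klin~\cite{BK} showed that a finitary algebra of all trees can recognise a non-regular language. We borrow from them the device of testing subtrees for membership in a subtree-closed class, which needs only finitely many values in each arity. Their example is an algebra of all trees, so it does not bear on the existence of expansions.

For algebras in which variables may be repeated, Colcombet, Doumane and Kuperberg~\cite{CDK} proved that a language of regular trees recognised by a finitary algebra is regular. Linear algebras behave differently. By the theorem of Blumensath mentioned above, our counterexample is not MSO-definable.

\section{Preliminaries}\label{sec:prelim}

Fix a countably infinite set of variables. A \emph{sort} is a finite set $\xi$ of variables, and its \emph{arity} is $|\xi|$. A \emph{sorted set} $A$ has a component $A_\xi$ for each sort, and maps preserve sorts. In a \emph{tree over $A$}, each node either carries a letter $a\in A_\xi$ and has one child for each element of $\xi$, or is a leaf carrying a variable. The tree has sort $\xi$ if its root carries a letter and its variables are those of $\xi$, each occurring exactly once. We write $\T A$ for the sorted set of these trees and $\Treg A$ for the regular ones.

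Trees grow downwards, and $t|_u$ is the subtree of $t$ at the node $u$. A tree or subtree is \emph{closed} if it contains no variable. We identify a letter with the tree consisting of that letter applied to its variables. For a map $f\colon A\to B$, the tree $f_*t$ is obtained by applying $f$ to the letters of $t$.

The letters of a tree $T\in\T\T A$ are called its \emph{factors}. The \emph{flattening} $\fl T\in\T A$ glues the factors together, by plugging the $x$-child of each node into the variable $x$ of its factor. A \emph{submonad} $\M$ selects subsets $\M A\subseteq\T A$ that contain the letters, are closed under relabelling, and satisfy $\fl(\M\M A)\subseteq\M A$. Both $\T$ and $\Treg$ are submonads.

\begin{definition}[Algebra]
An \emph{$\M$-algebra} is a sorted set $A$ with a product $\pi\colon\M A\to A$ such that $\pi(a)=a$ for $a\in A$, and the \emph{associative law} $\pi(\fl T)=\pi(\pi_*T)$ holds for $T\in\M\M A$. A \emph{morphism} is a map that commutes with products.

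The free $\M$-algebra on $\Sigma$ is $\M\Sigma$, with flattening as its product. An algebra is \emph{finitary} if each $A_\xi$ is finite and there is a surjective morphism $\M\Sigma\to A$ with $\Sigma$ finite. For a submonad $\M'\supseteq\M$, an \emph{$\M'$-expansion} of $A$ is an $\M'$-algebra on the same set whose product extends $\pi$.
\end{definition}

\begin{remark}
Algebras in~\cite{Blumensath} also carry a partial order. Our counterexample fits that setting with the discrete order. Our positive results concern unordered algebras.
\end{remark}

We construct algebras by the following standard lemma (see, e.g.,~\cite{Bojanczyk}). Call a map $f$ on $\M\Sigma$ \emph{compositional} if, for $T\in\M\M\Sigma$, the value $f(\fl T)$ depends only on $f_*T$.

\begin{lemma}\label{lem:comp}
The image of a compositional map $f$ carries an $\M$-algebra structure that makes $f$ a morphism.
\end{lemma}
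\begin{proof}
Choose a section $\sigma$ of $f$ and put $\pi(t)=f(\fl\sigma_*t)$. Compositionality gives $\pi(f_*T)=f(\fl T)$. Trees over the image, and trees of such trees, lift along $\sigma$. Hence the algebra laws follow from those of $\M\Sigma$.
\end{proof}

A \emph{regular language} is a set of closed trees over a finite alphabet that is definable in MSO. Equivalently, it is accepted by a nondeterministic parity automaton~\cite{Rabin69,Thomas}. We put priorities on transitions and use the maximum convention.

\begin{theorem}[Rabin~\cite{Rabin72}]\label{thm:rabin}
Every non-empty regular language contains a regular tree. In particular, an automaton that accepts a regular tree has a regular accepting run on it.
\end{theorem}

We also use Ramsey's theorem in the following form~\cite{PerrinPin}: an infinite sequence in a finite semigroup can be cut into finite blocks whose products are $v,e,e,\dotsc$, for some $v$ and $e$.

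Finally, we recall the inductive description of thin trees. A \emph{side tree} of a branch is a subtree whose root is off the branch and has its parent on it.

\begin{theorem}[{\cite[Sec.~VI]{CCHK}}, for polynomial functors]\label{thm:thin}
The closed thin trees form the least class that contains a closed tree $t$ whenever one of the following holds:
\begin{enumerate}[(F)]
\item[(F)] it contains the subtrees at all children of the root of $t$;
\item[(G)] it contains all side trees of some infinite branch of $t$.
\end{enumerate}
\end{theorem}

\section{An Algebra without Expansions}\label{sec:counter}

In this section we answer the question from the introduction. The idea is to compare the densities of two letters along a branch. Counting letters takes unboundedly many values. A finitary algebra can nevertheless afford it, provided that long factors have large arity.

Let $\Sigma=\{a,0,1\}$, where $a$ is binary, with a left and a right child, and $0,1$ are unary. There are no constants, so a finite tree over $\Sigma$ has no closed subtree.

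\begin{definition}[Heavy trees]
A tree over $\Sigma$ is \emph{pure} if no unary node has a unary child. The \emph{left path} of a node starts there and always continues to the left or only child. The \emph{excess} of a finite path is its number of $1$s minus its number of $0$s.

In a closed regular tree, the letters on a left path are ultimately periodic. The path is \emph{heavy} if a period has positive excess. Let $K$ be the set of closed, regular, pure trees in which every left path is heavy.
\end{definition}

Note that $K$ is closed under subtrees. For a finite tree $t$, let $\shape(t)$ be $t$ with the letters $0$ and $1$ identified, and let $\exc(t)$ be the excess of the left path of its root. For a regular tree $t$ of sort $\xi$, define
\[
\chi(t)=\begin{cases}
\top_\xi & \text{if $t$ has a subtree in $K$,}\\
(\shape(t),\exc(t)) & \text{if $t$ is finite and pure,}\\
*_\xi & \text{otherwise.}
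\end{cases}
\]

\begin{lemma}\label{lem:K}
For $T\in\Treg\Treg\Sigma$, the tree $\fl T$ has a subtree in $K$ if and only if
\begin{enumerate}[(a)]
\item some factor of $T$ has a subtree in $K$, or
\item $T$ has a closed subtree $S$, all of whose factors are finite and pure, with $\fl S\in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both conditions are clearly sufficient. Suppose that $(\fl T)|_u\in K$ and that (a) fails. Since $K$ is closed under subtrees, each node at or below $u$ has a variable below it within its own factor. Applied to $u$, this gives a subtree $S$ of $T$ whose flattening lies below $u$. Then $S$ is closed and $\fl S\in K$, so the factors of $S$ are pure. Each of them is finite, because all its nodes lie above its finitely many variables.
\end{proof}

\begin{proposition}\label{prop:chi}
The map $\chi$ is compositional on $\Treg\Sigma$, and takes finitely many values in each sort.
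\end{proposition}
\begin{proof}
A finite pure tree of arity $n$ has $n-1$ binary nodes and at most $2n-1$ unary nodes. This proves the second claim.

Let $\chi_*T=\chi_*T'$. Condition (a) holds for $T$ exactly when it holds for $T'$. Suppose that (b) holds for $T$, and let $S'$ be the subtree of $T'$ corresponding to $S$. Its factors are finite and pure, and have the same shapes as those of $S$. Hence $\fl S'$ is pure.

A left path of $\fl S'$ leaves its first factor and then crosses a sequence of factors, each along the left path of its root. The corresponding path of $\fl S$ crosses the corresponding factors of $S$. As $S$ and $S'$ are regular, both sequences of factors are ultimately periodic. Over a common period they have the same excess. Thus the path in $\fl S'$ is heavy, and (b) holds for $T'$. By symmetry and Lemma~\ref{lem:K}, $\chi_*T$ determines whether $\fl T$ has a subtree in $K$.

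Finally, $\fl T$ is finite and pure exactly when $T$ is finite, its factors are finite and pure, and gluing creates no adjacent unary nodes. This condition can be read from $\chi_*T$. When it holds, so can the shape and the excess of $\fl T$.
\end{proof}

By Lemma~\ref{lem:comp}, the image $A_\chi$ of $\chi$ is a finitary $\Treg$-algebra. It satisfies the following equation of arity two, since both sides are pure and have the same shape and excess:
\begin{equation}\label{eq:swap}
1(a(0(x),y)) \;=\; 0(a(1(x),y)). \tag{$\ast$}
\end{equation}

We now nest a stream of contexts inside itself. For $w=w_0w_1\dotsb\in\{0,1\}^\omega$, let $t_w$ be the unique closed tree with
\[
t_w=w_0(a(w_1(a(w_2(a(\dotsb,t_w)),t_w)),t_w)).
\]
It has the form (G), but its side trees are copies of itself. It is pure, and it is regular when $w$ is periodic. The unary letters on each of its left paths spell a suffix of $w$. Therefore
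\begin{equation}\label{eq:differ}
\chi(t_{(110)^\omega})=\top_\emptyset,\qquad \chi(t_{(100)^\omega})=*_\emptyset .
\end{equation}

\begin{lemma}\label{lem:oscillate}
Let $\psi\colon\T\Sigma\to B$ be a morphism of $\T$-algebras that identifies the two sides of \eqref{eq:swap}. Then $\psi(t_{(110)^\omega})=\psi(t_{(100)^\omega})$.
\end{lemma}
\begin{proof}
For a non-empty word $b=b_1\dotsb b_n$ over $\{0,1\}$, let
\[
c_b=b_1(a(b_2(a(\dotsb b_n(a(x,y_n))\dotsb,y_2)),y_1)).
\]
Exchanging two adjacent distinct letters of $b$ replaces one side of \eqref{eq:swap} by the other inside $c_b$. Hence $\psi(c_b)$ depends only on the length of $b$ and its number of $1$s.

Let $w=0^{1!}1^{2!}0^{3!}1^{4!}\dotsb$, in which $1$ has lower density $0$ and upper density $1$. Let $w'$ be $(110)^\omega$ or $(100)^\omega$. Let $d(n)$ be the number of $1$s among the first $n$ letters of $w$, minus the same number for $w'$. Then $d$ changes by at most one at each step, and it is infinitely often positive and infinitely often negative. So it vanishes infinitely often.

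Cutting at the zeros of $d$ gives decompositions $w=b^0b^1\dotsb$ and $w'=b'^0b'^1\dotsb$ with $\psi(c_{b^k})=\psi(c_{b'^k})$ for all $k$. Define $T\in\T\T\Sigma$ as follows. The root has type $0$. A node of type $k$ carries $c_{b^k}$, its $x$-child has type $k+1$, and its other children have type $0$. Define $T'$ in the same way from the blocks $b'^k$. Then $\fl T=t_w$, $\fl T'=t_{w'}$ and $\psi_*T=\psi_*T'$. Thus $\psi(t_w)=\psi(t_{w'})$ for both choices of $w'$.
\end{proof}

\begin{theorem}\label{thm:counter}
The finitary $\Treg$-algebra $A_\chi$ has no $\T$-expansion. More generally, there is no injective $\Treg$-morphism from $A_\chi$ to any $\T$-algebra, finitary or not.
\end{theorem}
\begin{proof}
Let $\iota\colon A_\chi\to B$ be a $\Treg$-morphism into a $\T$-algebra. Let $\psi\colon\T\Sigma\to B$ be the $\T$-morphism that agrees with $\iota\circ\chi$ on letters. It then agrees with $\iota\circ\chi$ on all regular trees, so it identifies the two sides of \eqref{eq:swap}. By Lemma~\ref{lem:oscillate} and \eqref{eq:differ}, $\iota(\top_\emptyset)=\iota(*_\emptyset)$.
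\end{proof}

\section{Certified and Admissible Markings}\label{sec:markings}

The remaining sections show that equations of arity at most one never cause such a failure. Here we construct a partial product on closed trees, in two steps.
\begin{itemize}
\item We mark each node of a tree with a proposed value for its subtree. A marking is \emph{certified} if it satisfies some MSO property that, on regular trees, forces the marks to be correct.
\item We allow a tree to be cut into certified pieces, each with its own MSO property. As in Theorem~\ref{thm:thin}, the nesting of the pieces must be well-founded.
\end{itemize}

\begin{assumption}\label{ass}
From now on, $\Sigma$ is any finite alphabet and $\varphi\colon\Treg\Sigma\to A$ is a surjective morphism such that $H=A_\emptyset$ and $V=A_{\{x\}}$ are finite. By enlarging $\Sigma$, we assume that it contains the elements of $H$ and $V$ as letters, each mapped to itself by $\varphi$.
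\end{assumption}

Note that $V$ is a finite semigroup under substitution. An \emph{$H$-leaf} is a leaf whose letter is in $H$.

\begin{definition}[Segment]
A \emph{segment} of a tree is a downward path $u_1,\dotsc,u_k$, with $k\geq1$, together with a child $u_{k+1}$ of $u_k$. For $i\leq k$, all children of $u_i$ other than $u_{i+1}$ must be $H$-leaves, which we call \emph{side leaves}. We call $u_1$ the \emph{top}, $u_2,\dotsc,u_k$ the \emph{inner nodes}, and $u_{k+1}$ the \emph{exit}.

The path and its side leaves, with $x$ in place of the exit, form a finite tree. Its image under $\varphi$ is the \emph{value} of the segment. A \emph{collapse} takes any family of segments with disjoint paths and replaces each by a single node carrying its value.
\end{definition}

\begin{definition}[Marking]
A \emph{marking} of a closed tree $t$ is a map $\lambda$ from its nodes to $H$. It is \emph{correct} if $t$ is regular and $\lambda(u)=\varphi(t|_u)$ for all $u$. It is \emph{locally consistent} if each $\lambda(u)$ is the product of the letter at $u$ with the marks of the children of $u$.

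A \emph{pruning} of $(t,\lambda)$ takes an antichain of nodes and turns each $u$ in it into a leaf whose letter and mark are both $\lambda(u)$. In a collapse of a marked tree, each new node keeps the mark of the top of its segment.
\end{definition}

We view marked trees as trees over the finite alphabet $\Sigma\times H$.

\begin{definition}[Certified tree]
A regular language of marked trees is \emph{sound} if all its regular members are correctly marked. A marked tree is \emph{certified} if it belongs to a sound language.
\end{definition}

\begin{example}\label{ex:regular}
A correctly marked regular tree is certified, because its singleton is a sound language. At the other extreme, suppose that one MSO formula expresses correctness on all regular marked trees. It then defines a sound language, and by Theorem~\ref{thm:rabin} every closed tree has a marking in that language.
\end{example}

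\begin{lemma}\label{lem:certified}
\leavevmode
\begin{enumerate}[(i)]
\item Certified markings are locally consistent, and a tree has at most one of them.
\item Subtrees, prunings and collapses of certified trees are certified.
\item A locally consistent marked tree with a certified collapse is certified.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The members of a sound language that are not locally consistent form a regular language without regular members. It is empty by Theorem~\ref{thm:rabin}. The same argument applies to the triples $(t,\lambda_1,\lambda_2)$ with $\lambda_1\neq\lambda_2$ and $(t,\lambda_i)\in W_i$, for sound languages $W_1$ and $W_2$.

(ii) Let the automaton $\mathcal A$ accept a sound language $W$. Suppose that a state $q$ occurs at a node $u$ of an accepting run. We claim that the language accepted from $q$ is sound, which settles the case of subtrees. Let $s$ be a regular member of that language, and put $s$ at $u$. Replace each subtree hanging off the path to $u$ by a regular tree accepted from the same state. The result is a regular member of $W$. It is correctly marked, and hence so is $s$.

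For prunings and collapses, extend $\mathcal A$ to an automaton $\mathcal A'$ by adding two kinds of shortcuts.
\begin{itemize}
\item A leaf with letter and mark $h$ is accepted in state $q$ if $\mathcal A$ accepts from $q$ some tree with root mark $h$.
\item At a node with letter $v\in V$ and mark $h$, there is a transition from $q$ to $q'$ of priority $p$ if the following holds. On some marked segment with value $v$ and top mark $h$, the automaton $\mathcal A$ has a run from $q$ at the top to $q'$ at the exit, with maximal priority $p$ on the path.
\end{itemize}
Fix a witness for each shortcut, choosing a regular one for the first kind. Clearly $\mathcal A'$ accepts all prunings and collapses of members of $W$.

To see that its language is sound, take a regular accepting run of $\mathcal A'$ on a regular tree $s'$. Replacing each shortcut by its witness gives a regular tree $s\in W$, which is correctly marked. In particular, each witness of the first kind that is used has product $h$. So every witness has the same product as the letter it replaces. The replacement is regular, and therefore associativity shows that each subtree of $s'$ has the same product as the corresponding subtree of $s$. Their root marks agree as well, so $s'$ is correctly marked.

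(iii) Let $W$ be sound, and let $W'$ consist of the locally consistent marked trees that have a collapse in $W$. This language is regular. An automaton guesses the segments and their values, and simulates an automaton for $W$ on the collapse. Along each segment it checks the guessed value by multiplying in $V$, and it uses the acceptance condition to check that the segment ends.

A regular member of $W'$ has a regular accepting run. This run describes a regular factorisation, whose collapse is a regular member of $W$ and so is correctly marked. By associativity, the marks are correct at all nodes that survive the collapse. By local consistency, they are also correct at inner nodes and side leaves. Thus $W'$ is sound.
\end{proof}

We now nest certified trees.

\begin{definition}[Admissible marking]
A \emph{cut set} is a set $Y$ of nodes that contains the root and meets every branch finitely often. For $y\in Y$, the \emph{region} at $y$ is the marked subtree at $y$, pruned at the first nodes of $Y$ strictly below $y$. A marking is \emph{admissible} if there is a cut set, called a \emph{witness}, all of whose regions are certified.
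\end{definition}

Any cut set that contains a witness is again a witness, since its regions are prunings of subtrees of the old regions. Consequently, subtrees of admissibly marked trees are admissibly marked. Admissible markings are locally consistent by Lemma~\ref{lem:certified}(i).

\begin{lemma}[Uniqueness]\label{lem:unique}
A closed tree has at most one admissible marking.
\end{lemma}
\begin{proof}
Let $\lambda_1$ and $\lambda_2$ be admissible. The union $Y$ of their witnesses is a witness for both. Since $Y$ contains no infinite chain, we can argue by well-founded induction on $y\in Y$. Suppose that the two markings agree at the nodes of $Y$ strictly below $y$. Then their regions at $y$ have the same underlying tree. By Lemma~\ref{lem:certified}(i), they agree on that region, and in particular at $y$. Every node lies in some region, so $\lambda_1=\lambda_2$.
\end{proof}

\begin{definition}[Value]
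The \emph{value} $\val(t)$ of a closed tree $t$ is the root mark of its admissible marking, or $\bot$ if it has none. A \emph{partial evaluation} of a tree takes an antichain of closed subtrees with values other than $\bot$, and replaces each by a leaf carrying its value.
\end{definition}

If $t$ has the admissible marking $\lambda$, then $\val(t|_u)=\lambda(u)$ for all $u$. If $t$ is regular, then $\val(t)=\varphi(t)$ by Example~\ref{ex:regular}.

\begin{proposition}[Invariance]\label{prop:invariance}
If $t'$ is a partial evaluation or a collapse of a closed tree $t$, then $\val(t')=\val(t)$ in $H\cup\{\bot\}$.
\end{proposition}
\begin{proof}
In each case we transfer an admissible marking in both directions, keeping the mark of the root.

\emph{Partial evaluation.} Let $X$ be the antichain of evaluated nodes. Given an admissible marking of $t$, choose a witness containing $X$, and prune at $X$. The underlying tree of the result is $t'$. Its regions are regions of $t$ or correctly marked single leaves.

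Conversely, take an admissible marking of $t'$ with a witness containing $X$. By local consistency, each $u\in X$ is marked $\val(t|_u)$. Attach at $u$ the admissible marking of $t|_u$, together with a witness for it. A branch meets $X$ at most once, so the union of all these witnesses is a cut set of $t$. Its regions are regions of $t'$ or of the attached trees.

\emph{Collapse.} Take an admissible marking of $t$ with witness $Y$. A side leaf has equal letter and mark, so we may delete all side leaves from $Y$. Call a segment of the collapsed family \emph{cut} if it has an inner node in $Y$. Add the top and the exit of every cut segment to $Y$. This makes no further segment cut, because the paths are disjoint. The result is still a cut set, since an infinite branch through the top or the exit of a segment contains all its inner nodes.

Now restrict the marking and $Y$ to $t'$. At the top of a cut segment, the region of $t'$ has two nodes, and local consistency shows that it is correctly marked. Every other region of $t'$ is a collapse of a region of $t$, and is certified by Lemma~\ref{lem:certified}(ii).

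Conversely, take an admissible marking of $t'$. Extend it to $t$ by marking side leaves with their letters, and computing the marks of inner nodes upwards from the exits. By associativity, the result is locally consistent at the tops too. A witness in $t'$ is a cut set of $t$ whose regions collapse to those of $t'$. They are certified by Lemma~\ref{lem:certified}(iii).
\end{proof}

\section{Expansion up to Arity One}\label{sec:arityone}

We turn the partial product into an algebra of all trees. Its elements are normal forms in which factors of arity at most one have been evaluated and all branching between variables is retained.

\begin{definition}[Normal form]
Let $t\in\T\Sigma$ have sort $\xi$. If some closed subtree of $t$ has value $\bot$, put $\nf(t)=\bot_\xi$. Otherwise, replace each maximal closed subtree by its value, obtaining a finite tree. In this tree, consider the nodes with exactly one child that is not an $H$-leaf. Their maximal paths form segments, and $\nf(t)$ is the result of collapsing all of these.
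\end{definition}

A normal form of arity $n\geq1$ has at most $n-1$ nodes at which paths to variables separate, and at most $2n-1$ unary nodes. All its other nodes are leaves. So there are finitely many normal forms of each sort. Apart from $\bot_\xi$, a normal form of arity zero is a letter of $H$, and one of arity one is a letter of $V$ applied to the variable. If $t$ is regular, then $\nf(t)\neq\bot_\xi$, and associativity gives
\begin{equation}\label{eq:nf}
\varphi(\nf(t))=\varphi(t).
\end{equation}

\begin{proposition}\label{prop:nf}
The map $\nf$ is compositional on $\T\Sigma$. Moreover, if no factor of $T\in\T\T\Sigma$ has a normal form $\bot_\xi$, then
\begin{equation}\label{eq:nfcomp}
\nf(\fl T)=\nf(\fl\nf_*T).
\end{equation}
\end{proposition}
\begin{proof}
We first check that partial evaluations and collapses do not change normal forms. A partial evaluation acts inside the maximal closed subtrees, and preserves their values by Proposition~\ref{prop:invariance}. The same holds for collapsing the segments whose exit has no variable below it and is not itself a variable. Any other segment is part of one of the maximal segments in the definition of $\nf$. Collapsing it does not change the value of that maximal segment, by associativity for finite trees.

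If a factor of $T$ has a closed subtree of value $\bot$, then so does $\fl T$, and this determines its normal form. Otherwise $\fl\nf_*T$ arises from $\fl T$ by one partial evaluation followed by one collapse, each performed in all factors at once. This proves \eqref{eq:nfcomp}. In both cases $\nf(\fl T)$ depends only on $\nf_*T$.
\end{proof}

\begin{theorem}\label{thm:arityone}
Let $\Sigma$ be finite, and let $\varphi\colon\Treg\Sigma\to A$ be a morphism into a $\Treg$-algebra whose sorts of arity at most one are finite. There are a finitary $\T$-algebra $B$ and a surjective morphism $\psi\colon\T\Sigma\to B$ such that, for regular trees $s,t$ of the same sort:
\begin{enumerate}[(i)]
\item $\psi(s)=\psi(t)$ implies $\varphi(s)=\varphi(t)$;
\item the converse holds if the arity is at most one.
\end{enumerate}
In each sort of arity at most one, all elements of $B$ but at most one are images of regular trees. In (ii), arity one cannot be replaced by arity two.
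\end{theorem}
\begin{proof}
Replace $A$ by the image of $\varphi$ and enlarge the alphabet as in Assumption~\ref{ass}. Let $\psi$ be the restriction of $\nf$ to trees over the original alphabet. By Proposition~\ref{prop:nf} and Lemma~\ref{lem:comp}, its image is a finitary $\T$-algebra $B$. Item (i) follows from \eqref{eq:nf}.

In arity at most one, a normal form other than $\bot_\xi$ is determined by its image under $\varphi$. Together with \eqref{eq:nf}, this gives (ii). It also shows that only $\bot_\xi$ can fail to be the image of a regular tree.

For the last claim, take $\varphi=\chi$. If (ii) held in arity two, then $\psi$ would identify the two sides of \eqref{eq:swap}. Lemma~\ref{lem:oscillate} and \eqref{eq:differ} would then contradict (i).
\end{proof}

An algebra \emph{recognises} a set of closed trees if that set is a union of fibres of a morphism from the free algebra.

\begin{corollary}\label{cor:languages}
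A set of closed regular trees over a finite alphabet is recognised by a finitary $\Treg$-algebra if and only if it consists of the regular members of a language recognised by a finitary $\T$-algebra.
\end{corollary}
\begin{proof}
If $\varphi$ recognises $L$, then by Theorem~\ref{thm:arityone}(i) the regular members of $\psi^{-1}(\psi(L))$ are exactly those of $L$. Conversely, restrict a recognising $\T$-morphism to regular trees. Its image is a finitary $\Treg$-algebra.
\end{proof}

\section{Expansion to Inductive Trees}\label{sec:inductive}

Theorem~\ref{thm:arityone} allows all trees but changes the algebra. We now keep the algebra and restrict the trees. To do so, we strengthen the constructor (F) of Theorem~\ref{thm:thin} from single letters to regular trees.

\begin{definition}[Inductive tree]
The \emph{closed inductive trees} over a sorted set form the least class with the following two properties.
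\begin{enumerate}[(R)]
\item[(R)] Let $r$ be a closed regular tree that may use fresh constants $c_1,\dotsc,c_k$, where $k\geq0$. If $s_1,\dotsc,s_k$ are in the class, so is the tree $r[s_1,\dotsc,s_k]$ obtained by substituting each $s_i$ for $c_i$.
\item[(G)] A closed tree is in the class if all side trees of one of its infinite branches are.
\end{enumerate}
A tree with variables is \emph{inductive} if its closed subtrees are. We write $\Tind A$ for the inductive trees over $A$.
\end{definition}

Induction on the two rules shows that subtrees of closed inductive trees are inductive. Hence an inductive tree is a finite tree with finitely many closed inductive trees plugged into it, and conversely. Regular trees are inductive by (R), and thin trees are inductive by Theorem~\ref{thm:thin}.

\begin{lemma}\label{lem:submonad}
$\Tind$ is a submonad.
\end{lemma}
\begin{proof}
Only closure under flattening needs an argument. Let $T\in\Tind\Tind A$. First let $T$ be closed, and use induction on its derivation.

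If $T=r[S_1,\dotsc,S_k]$, then each $\fl S_i$ is inductive. The tree $r$ has finitely many distinct factors. Each is a finite tree with finitely many closed inductive trees plugged in. So (R) applies to $\fl T$.

If $T$ arises by (G), its branch determines an infinite branch of $\fl T$. A side tree of the latter is a finite tree into which closed subtrees of a factor and flattened side trees of $T$ have been plugged. It is inductive by (R), so (G) applies to $\fl T$.

If $T$ has variables, apply the closed case to its maximal closed subtrees. Then $\fl T$ is a finite tree with finitely many closed inductive trees plugged in.
\end{proof}

\begin{theorem}\label{thm:inductive}
Every finitary $\Treg$-algebra $(A,\pi)$ has a unique $\Tind$-expansion.
\end{theorem}
\begin{proof}
\emph{Uniqueness.} We show by induction that the product of a closed inductive tree is determined by $\pi$. In case (R), associativity lets us replace each $s_i$ by its product, leaving a regular tree. In case (G), we replace each node of the branch, together with its side trees, by its product. This leaves an infinite path over $V$. By Ramsey's theorem, we can regroup the path into the regular tree $v(e(e(\dotsb)))$. For a tree with variables, replacing the maximal closed subtrees by their products leaves a finite tree.

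\emph{Existence.} Choose $\varphi\colon\Treg\Sigma\to A$ as in Assumption~\ref{ass}. Every closed inductive tree over $\Sigma$ has a value other than $\bot$, by induction and Proposition~\ref{prop:invariance}. In case (R), a partial evaluation makes the tree regular. In case (G), we evaluate the side trees and then collapse the branch to $v(e(e(\dotsb)))$.

We can therefore define $\bar\varphi\colon\Tind\Sigma\to A$ by $\bar\varphi(t)=\varphi(\nf(t))$. By \eqref{eq:nf}, it extends $\varphi$. If $T$ is a regular tree with inductive factors, then $\fl\nf_*T$ is regular. So \eqref{eq:nf} and \eqref{eq:nfcomp} give
\begin{equation}\label{eq:regouter}
\bar\varphi(\fl T)=\varphi(\fl\nf_*T)=\pi(\bar\varphi_*T).
\end{equation}

It remains to prove that $\bar\varphi$ is compositional. Lemma~\ref{lem:comp} then makes $A$ a $\Tind$-algebra, and its product extends $\pi$ by \eqref{eq:regouter}.

Fix a section $\sigma\colon A\to\Treg\Sigma$ of $\varphi$. For $T\in\Tind\Tind\Sigma$, put $T'=\sigma_*\bar\varphi_*T$. This tree depends only on $\bar\varphi_*T$, so it suffices to show $\bar\varphi(\fl T)=\bar\varphi(\fl T')$. For closed $T$, we use induction on its derivation, which relabels to a derivation of $T'$.

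In case (R), write $T=r[S_1,\dotsc,S_k]$. Replace each $c_i$ in $r$ by a leaf with the factor $\fl S_i$. This gives a regular tree with the same flattening as $T$. Do the same for $T'$. By the induction hypothesis, the two regular trees have the same image under $\bar\varphi_*$, and \eqref{eq:regouter} applies.

In case (G), let $s_n$ be the flattening of the $n$-th node of the branch together with its side trees, viewed as a tree of sort $\{x\}$. Define $s'_n$ in the same way from $T'$. The induction hypothesis and \eqref{eq:regouter} give $\bar\varphi(s_n)=\bar\varphi(s'_n)$. As the arity is one, this means $\nf(s_n)=\nf(s'_n)$. Now $\fl T$ and $\fl T'$ are the flattenings of the infinite paths with factors $s_n$ and $s'_n$. They have the same normal form by Proposition~\ref{prop:nf}.

Finally, let $T$ have variables. Replace its maximal closed subtrees by leaves carrying their flattenings, and do the same for $T'$. The resulting trees are finite, so the closed case and \eqref{eq:regouter} finish the proof.
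\end{proof}

\section{Conclusion}

We have shown that a finitary algebra of regular linear trees need not expand to an algebra of all linear trees, nor embed in one. An equation of arity two is enough to prevent it. If only the identifications of arity at most one are retained, a finitary algebra of all trees always exists, with at most one new element in each of those sorts. If instead the nesting of streams and regular pieces is well-founded, the original algebra expands uniquely.

Some questions remain open. We do not know whether the new element $\bot$ in Theorem~\ref{thm:arityone} can always be avoided. We also have no intrinsic characterisation of the algebras that do admit a $\T$-expansion. MSO-definability is sufficient~\cite{Blumensath}, and Lemma~\ref{lem:oscillate} gives a necessary condition. It would be interesting to know whether all obstructions to embedding come from oscillations of this kind.

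\begin{thebibliography}{12}

\bibitem{Wilke}
T.~Wilke, ``An algebraic theory for regular languages of finite and infinite words,'' \emph{Int. J. Algebra Comput.}, vol.~3, no.~4, pp.~447--489, 1993.

\bibitem{PerrinPin}
D.~Perrin and J.-\'E.~Pin, \emph{Infinite Words: Automata, Semigroups, Logic and Games}. Elsevier, 2004.

\bibitem{Blumensath}
A.~Blumensath, ``The expansion problem for infinite trees,'' \emph{Log. Methods Comput. Sci.}, vol.~22, no.~1, art.~20, 2026. arXiv:2308.01174.

\bibitem{CCHK}
A.~Chernev, C.~C\^irstea, H.~H.~Hansen, and C.~Kupke, ``Thin coalgebraic behaviours are inductive,'' 2025. arXiv:2504.07013.

\bibitem{BIS}
M.~Boja\'nczyk, T.~Idziaszek, and M.~Skrzypczak, ``Regular languages of thin trees,'' in \emph{Proc. STACS}, 2013.

\bibitem{BS}
M.~Bilkowski and M.~Skrzypczak, ``Unambiguity and uniformization problems on infinite trees,'' in \emph{Proc. CSL}, LIPIcs vol.~23, 2013, pp.~81--100.

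\bibitem{BK}
M.~Boja\'nczyk and B.~Klin, ``A non-regular language of infinite trees that is recognizable by a sort-wise finite algebra,'' \emph{Log. Methods Comput. Sci.}, vol.~15, no.~4, 2019.

\bibitem{CDK}
T.~Colcombet, A.~Doumane, and D.~Kuperberg, ``Tree algebras and bisimulation-invariant MSO on finite graphs,'' in \emph{Proc. ICALP}, 2025.

\bibitem{Bojanczyk}
M.~Boja\'nczyk, ``Languages recognised by finite semigroups, and their generalisations to objects such as trees and graphs, with an emphasis on definability in monadic second-order logic,'' 2020. arXiv:2008.11635.

\bibitem{Rabin69}
M.~O.~Rabin, ``Decidability of second-order theories and automata on infinite trees,'' \emph{Trans. Amer. Math. Soc.}, vol.~141, pp.~1--35, 1969.

\bibitem{Thomas}
W.~Thomas, ``Languages, automata, and logic,'' in \emph{Handbook of Formal Languages}, vol.~3. Springer, 1997, pp.~389--455.

\bibitem{Rabin72}
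M.~O.~Rabin, \emph{Automata on Infinite Objects and Church's Problem}. Amer. Math. Soc., 1972.

\end{thebibliography}

\end{document}
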